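\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\op}{\mathit{op}}
\newcommand{\id}{\mathit{id}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\gen}{\mathsf{gen}}
\newcommand{\rd}{\mathsf{rd}}
\newcommand{\GT}{\mathbf{G}^T_{\nabla\Delta}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\lift}[2]{\mathrel{\overline{#1}({#2})}}
\newcommand{\Conj}{{\textstyle\bigwedge}}
\newcommand{\Disj}{{\textstyle\bigvee}}
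\newcommand{\Rule}[3]{\text{\small #3}\ \dfrac{#1}{#2}}
\renewcommand{\phi}{\varphi}

\title{A short completeness proof for Moss' logic over posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'{\i}lkov\'a and Dost\'al gave a sound and complete cut-free sequent calculus for the finitary Moss' logic of $T$-coalgebras, where $T$ is a locally monotone functor on posets that preserves exact squares. We give a short proof of their theorem, starting from the definitions. Writing monotone relations as inequalities yields all that is needed about the modalities in a single step. Completeness then follows from one model in which every unprovable sequent is a state that refutes itself.

The original theorem also assumes that the finitary dual $T^\partial_\omega$ preserves finite intersections. We show that this holds automatically. The same method gives a short proof of the Hennessy--Milner property.
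\end{abstract}

\section{Introduction}

Moss~\cite{Mos99} associated a modal logic with every set functor $T$ that preserves weak pullbacks. Its one modality $\nabla$ takes a $T$-structure of formulas as its argument, and is interpreted by lifting the satisfaction relation along $T$. The finitary form of this logic was axiomatised by Kupke, Kurz and Venema~\cite{KKV12}. B\'{\i}lkov\'a, Palmigiano and Venema~\cite{BPV14} found cut-free sequent calculi for it, using in the two-sided case the dual modality $\Delta$ of Kissig and Venema~\cite{KV09}.

B\'{\i}lkov\'a and Dost\'al~\cite{BD22} carried the logic over to the category $\Pos$ of posets, where similarity takes the place of bisimilarity. Their main theorem~\cite[Theorem~6.16]{BD22} concerns a locally monotone functor $T:\Pos\to\Pos$ that preserves exact squares and whose finitary dual $T^\partial_\omega$ preserves finite intersections. It says that a sequent is valid in all $T$-coalgebras if and only if it is provable in their cut-free calculus $\GT$.

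The order makes the definitions heavier than they are for sets, but it can be used to shorten the proofs. Every monotone relation can be written as an inequality $f(a)\leq g(b)$, and its lifting is then the inequality $Tf(s)\leq Tg(t)$.

\paragraph{Contribution of this paper.}
We prove the theorem for the same language, semantics and calculus. The functor need not be finitary or preserve finite posets, and the atoms form an arbitrary poset. The proof uses no result about relation lifting or bases that is not proved here. It is simpler than the original in three respects.
\begin{enumerate}
\item \emph{Relations are never composed.} The original proof rests on the theorem of~\cite{BKPV11} that relation lifting is functorial. It treats each direction of each modal rule by its own argument with lax diagrams of relations~\cite[Propositions~5.19, 5.20 and~6.13, Example~6.8]{BD22}. We replace these arguments by four lines of equivalences (Proposition~\ref{prop:types}), each the lifting of an evident fact. Soundness and invertibility of the rules $\nabla$-r and $\Delta$-l then amount to saying that an upperset, or a lowerset, is a union of principal ones.
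\item \emph{Countermodels are never glued.} The original proof joins countermodels of premises under a new root, within an induction on a weighted lexicographic measure of sequents. We write down one model and check it by induction on modal depth. Truth never has to be transported from one model to another.
\item \emph{Bases need no general theory and no extra hypothesis.} A direct argument (Proposition~\ref{prop:base}) replaces the treatment by factorisation systems in~\cite[Section~3]{BD22}. It also shows that the assumption on intersections is redundant.
\end{enumerate}
The other principal result of~\cite{BD22}, the Hennessy--Milner property, follows quickly from the same four lines.

\paragraph{Comparison to related work.}
The proof in~\cite{BD22} adapts that of~\cite{BPV14} for sets, and we know of no other proof of the ordered theorem. We keep its outer plan: reduce a sequent by the invertible rules, then use a redistribution as the successor structure of a state. The maps that send a state to its true and its false formulas occur there too, as does the redistribution that we use for soundness.

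Exact squares are due to Guitart~\cite{Gui80}, and those of Lemmas~\ref{lem:images} and~\ref{lem:transfer} are among his basic examples. The description of relation lifting by cospans, that is, by inequalities, comes from~\cite{Wor00,BKPV13}. Its consequence for restrictions is noted in~\cite[Example~4.5]{BD22}. Our observation is that the completeness theorem needs nothing more about lifting. Item~(3) of Proposition~\ref{prop:types} is an ordered relative of the translation of singleton predicate liftings into Moss' language by Kurz and Leal~\cite{KL12}. Building a model out of unprovable sequents is a standard technique; see~\cite{SP09} for a related coalgebraic construction. Proposition~\ref{prop:base} is an ordered analogue of Trnkov\'a's theorem that set functors preserve finite nonempty intersections~\cite{Trn69}.

\subsection*{Organisation of the paper}
\begin{itemize}
\item Section~\ref{sec:functors} fixes the assumptions and constructs bases.
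\item Section~\ref{sec:lifting} proves the one lemma on relation lifting that we need.
\item Section~\ref{sec:logic} recalls the logic and computes its modalities. It ends with the Hennessy--Milner property, which is not used later.
\item Section~\ref{sec:calculus} recalls the calculus and proves it sound and complete.
\item Section~\ref{sec:conclusion} comments on the hypotheses.
\end{itemize}

\section{Functors and bases in $\Pos$}
\label{sec:functors}

\subsection{Basic notions}

Maps between posets are monotone and are compared pointwise. Subsets carry the induced order. We write $\LL X$ for the lowersets of $X$ ordered by inclusion, and $\UU X$ for the uppersets ordered by \emph{reverse} inclusion. The finitely generated ones form $\LL_\omega X$ and $\UU_\omega X$, and $\gen(u)$ is the least generating set of such a $u$. We use the axiom of choice freely.

A functor $G:\Pos\to\Pos$ is \emph{locally monotone} if $f\leq g$ implies $Gf\leq Gg$. A \emph{lax square} $(p_0,p_1,f,g)$ consists of maps $p_0:P\to A$, $p_1:P\to B$, $f:A\to C$ and $g:B\to C$ with $fp_0\leq gp_1$. It is \emph{exact} if, whenever $f(a)\leq g(b)$, some $w\in P$ satisfies $a\leq p_0(w)$ and $p_1(w)\leq b$.

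\begin{asm}
\label{asm}
Throughout, $T:\Pos\to\Pos$ is locally monotone and preserves exact squares.
\end{asm}

We write $F$ for the dual functor $T^\partial$, given by $FX=(TX^\op)^\op$. Reversing all orders in an exact square $(p_0,p_1,f,g)$ gives an exact square $(p_1,p_0,g,f)$, so $F$ also satisfies Assumption~\ref{asm}. The letter $G$ stands for either $T$ or $F$.

\begin{lem}
\label{lem:images}
$G$ preserves order embeddings and surjections.
\end{lem}
\begin{proof}
For an embedding $m$ the square $(\id,\id,m,m)$ is exact. Hence $Gm(s)\leq Gm(t)$ gives some $w$ with $s\leq w\leq t$. For a surjection $e$ the square $(e,e,\id,\id)$ is exact. Hence $t\leq t$ gives some $w$ with $t\leq Ge(w)\leq t$.
\end{proof}

For $V\subseteq X$ we may therefore regard $GV$ as a subposet of $GX$. With this convention, for every map $f:X\to Y$,
\begin{equation}
\label{eq:image}
\text{the image of $Gf$ is $G(f[X])$.}
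\end{equation}
The finitary part $G_\omega X$ is the union of the $GV$ over all finite $V\subseteq X$.

\subsection{Bases}

\begin{prop}
\label{prop:base}
For every $t\in G_\omega X$ there is a least subset $V\subseteq X$ with $t\in GV$. It is finite, and we denote it by $\base(t)$.
\end{prop}
\begin{proof}
Choose a finite $V$ of least size with $t\in GV$. Suppose that $t\in GW$ for some $W\subseteq X$ that omits a point $v\in V$. Define monotone maps $f,g:X\to\LL X$ by
\[
f(x)={\downarrow}x,\qquad
g(x)={\downarrow}x\ \text{ for }x\neq v,\qquad
g(v)=({\downarrow}v)\setminus\{v\}.
\]
They agree on $W$, so $Gf(t)=Gg(t)$. If $f(x)\leq g(y)$, then $x\leq y$ and at least one of $x,y$ differs from $v$. Hence the square $(i,i,f|_V,g|_V)$ is exact, where $i:V\setminus\{v\}\to V$ is the inclusion. Its image under $G$ provides $w\in G(V\setminus\{v\})$ with $t\leq w\leq t$. This contradicts the choice of $V$.
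\end{proof}

In particular $G_\omega$ preserves intersections of subposets: an element of $\bigcap_iG_\omega W_i$ has its base inside $\bigcap_iW_i$. So Assumption~\ref{asm} implies the remaining hypothesis of~\cite[Assumption~5.1]{BD22}.

\section{Relation lifting by inequalities}
\label{sec:lifting}

A relation $R\subseteq A\times B$ between posets is \emph{monotone} if $a'\leq a\mathrel{R}b\leq b'$ implies $a'\mathrel{R}b'$. Its negated converse $R^\perp=\{(b,a)\mid (a,b)\notin R\}\subseteq B\times A$ is then monotone too.

\begin{defi}
\label{def:lifting}
Let $p_0,p_1$ be the projections of a monotone relation $R\subseteq A\times B$. The \emph{lifting} of $R$ is the monotone relation $\ol{G}(R)\subseteq GA\times GB$ given by
\[
s\lift{G}{R}t
\quad\text{iff}\quad
s\leq Gp_0(w)\text{ and }Gp_1(w)\leq t\text{ for some }w\in GR.
\]
\end{defi}

For maps $i,j$ into $A$ and $B$, we write $R(i-,j-)$ for the relation $\{(a,b)\mid i(a)\mathrel{R}j(b)\}$. For maps $f,g$ with a common codomain, we write $[f\leq g]$ for $\{(a,b)\mid f(a)\leq g(b)\}$.

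\begin{lem}
\label{lem:transfer}
Let $R$ and $S$ be monotone relations.
\begin{enumerate}
\item $\ol{G}[f\leq g]=[Gf\leq Gg]$. In particular, the order of $C$ lifts to the order of $GC$.
\item If $R(i-,j-)=S(k-,l-)$, then $\ol{G}(R)(Gi-,Gj-)=\ol{G}(S)(Gk-,Gl-)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The projections of $[f\leq g]$ form an exact square with $f$ and $g$. Its image under $G$ is lax, which gives $\subseteq$, and exact, which gives $\supseteq$.

(2) We have $R=[f\leq g]$ for the maps $f(a)={\downarrow}a$ and $g(b)=\{a\mid a\mathrel{R}b\}$ into $\LL A$. Using~(1) twice,
\[
\ol{G}(R)(Gi-,Gj-)=[G(fi)\leq G(gj)]=\ol{G}[fi\leq gj]=\ol{G}\bigl(R(i-,j-)\bigr).
\]
The same computation applies to $S$.
\end{proof}

\begin{rem}
\label{rem:notation}
In~\cite{BD22} the complement $\neg R\subseteq A^\op\times B^\op$ of a relation is lifted along $T$. Reversing the orders in Definition~\ref{def:lifting} shows that $s\lift{T}{\neg R}t$ means the same as $t\lift{F}{R^\perp}s$. We use the second form, so that the logic and the calculus mention only $F$. The liftings along $T_\omega$ and $T^\partial_\omega$ used in~\cite{BD22} are by definition restrictions of those above.
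\end{rem}

\section{Moss' logic over posets}
\label{sec:logic}

\subsection{Syntax and semantics}

Fix a poset $\At$ of atoms. The poset $\Lang$ of \emph{formulas} is the free algebra on $\At$ with monotone operations
\[
\Conj:\UU_\omega\Lang\to\Lang,\qquad
\Disj:\LL_\omega\Lang\to\Lang,\qquad
\nabla,\Delta:F_\omega\Lang\to\Lang.
\]
The immediate subformulas of $\Conj\phi$ and $\Disj\psi$ are the members of $\gen(\phi)$ and $\gen(\psi)$, and those of $\nabla\alpha$ and $\Delta\alpha$ are the members of $\base(\alpha)$. Every formula has a finite syntax tree. Its \emph{depth} is the largest number of modalities on a branch.

A \emph{model} is a coalgebra $c:X\to TX$ with a monotone relation ${\Vdash}\subseteq X^\op\times\At$. We read $c(x)$ as an element of $F(X^\op)=(TX)^\op$. The relation extends to a monotone relation ${\Vdash}\subseteq X^\op\times\Lang$ by the clauses
\begin{align*}
x\Vdash\Conj\phi&\iff x\Vdash a\text{ for all }a\in\phi,
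&x\Vdash\nabla\alpha&\iff c(x)\lift{F}{\Vdash}\alpha,\\
x\Vdash\Disj\psi&\iff x\Vdash a\text{ for some }a\in\psi,
&x\nVdash\Delta\alpha&\iff\alpha\lift{F}{\Vdash^\perp}c(x).
\end{align*}
Indeed, with membership in place of $\Vdash$, the clauses define monotone operations on the uppersets of $X$ under inclusion. Freeness of $\Lang$ gives the extension, and Lemma~\ref{lem:transfer}(2) shows that it satisfies the modal clauses as written.

\subsection{The types of a state}

Let $V\subseteq\Lang$ be finite. We regard $\UU V$ and $\LL V$ as subposets of $\UU_\omega\Lang$ and $\LL_\omega\Lang$, by closing upwards and downwards. Membership gives four monotone relations
\[
{\ni}\subseteq\UU V\times V,\qquad
{\notin}\subseteq V\times\UU V,\qquad
{\in}\subseteq V\times\LL V,\qquad
{\not\ni}\subseteq\LL V\times V.
\]
By Lemma~\ref{lem:transfer}(2), it does not matter whether their liftings are computed over $V$ or over $\Lang$.

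In a model, define $\tau_V:X^\op\to\UU V$ and $\rho_V:X^\op\to\LL V$ by
\[
\tau_V(x)=\{a\in V\mid x\Vdash a\},\qquad
\rho_V(x)=\{a\in V\mid x\nVdash a\}.
\]
The \emph{types} of a state $x$ over $V$ are
\[
\Phi^V_x=F\tau_V(c(x))\in F\UU V,\qquad
\Psi^V_x=F\rho_V(c(x))\in F\LL V.
\]

\begin{prop}
\label{prop:types}
For every state $x$ and all $\alpha\in FV$, $\Phi\in F\UU V$ and $\Psi\in F\LL V$:
\begin{enumerate}
\item $x\Vdash\nabla\alpha\iff\Phi^V_x\lift{F}{\ni}\alpha\iff\Psi^V_x\lift{F}{\not\ni}\alpha$;
\item $x\nVdash\Delta\alpha\iff\alpha\lift{F}{\in}\Psi^V_x\iff\alpha\lift{F}{\notin}\Phi^V_x$;
\item $x\Vdash\nabla(F\Conj)\Phi\iff\Phi^V_x\leq\Phi$;
\item $x\nVdash\Delta(F\Disj)\Psi\iff\Psi\leq\Psi^V_x$.
\end{enumerate}
\end{prop}
\begin{proof}
For all $y\in X^\op$, $a\in V$, $\phi\in\UU V$ and $\psi\in\LL V$, the definitions give
\begin{enumerate}
\item $y\Vdash a\iff\tau_V(y)\ni a\iff\rho_V(y)\not\ni a$;
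\item $a\Vdash^\perp y\iff a\in\rho_V(y)\iff a\notin\tau_V(y)$;
\item $y\Vdash\Conj\phi\iff\tau_V(y)\leq\phi$;
\item $\Disj\psi\Vdash^\perp y\iff\psi\leq\rho_V(y)$.
\end{enumerate}
Each equivalence is an equation $R(i-,j-)=S(k-,l-)$. Lift it by Lemma~\ref{lem:transfer}, and evaluate the result at $c(x)$ and at $\alpha$, $\Phi$ or $\Psi$.
\end{proof}

\subsection{Hennessy--Milner property}

Take models on $c:X\to TX$ and $c':X'\to TX'$. A \emph{simulation} is a monotone relation $S\subseteq X\times X'$ such that, whenever $x\mathrel{S}x'$, we have $c(x)\lift{T}{S}c'(x')$ and every atom true at $x$ is true at $x'$. Write $x\preceq x'$ if every $\Delta$-free formula true at $x$ is true at $x'$.

\begin{prop}[{\cite[Proposition~5.14]{BD22}}]
Every simulation is contained in $\preceq$. If $c$ and $c'$ are $T_\omega$-coalgebras, then $\preceq$ is a simulation.
\end{prop}
\begin{proof}
For finite $V$, write $x\preceq_Vx'$ if $\tau_V(x)\subseteq\tau_V(x')$. This is an inequality in $(\UU V)^\op$, so Lemma~\ref{lem:transfer}(1) gives
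\begin{equation}
\label{eq:sim}
c(x)\lift{T}{\preceq_V}c'(x')\iff\Phi^V_{x'}\leq\Phi^V_x.
\end{equation}
We show by induction on formulas that a simulation $S$ preserves truth. Only $\nabla\alpha$ needs an argument. For $V=\base(\alpha)$ the induction hypothesis says $S\subseteq{\preceq_V}$, so $\ol{T}(S)\subseteq\ol{T}({\preceq_V})$ by Definition~\ref{def:lifting}. Thus $x\mathrel{S}x'$ implies $\Phi^V_{x'}\leq\Phi^V_x$, and Proposition~\ref{prop:types}(1) applies.

Now let both coalgebras be $T_\omega$-coalgebras and let $x\preceq x'$. The set $P=\base(c(x))\times\base(c'(x'))$ is finite. Choose a $\Delta$-free distinguishing formula for each pair in $P$ outside $\preceq$. These form a finite $V$ such that $\preceq$ and $\preceq_V$ agree on $P$. By Proposition~\ref{prop:types}(3), the $\Delta$-free formula $\nabla(F\Conj)\Phi^V_x$ holds at $x$. So it holds at $x'$, that is, $\Phi^V_{x'}\leq\Phi^V_x$. Now~\eqref{eq:sim} and Lemma~\ref{lem:transfer}(2), applied to the inclusions of the two bases, give $c(x)\lift{T}{\preceq}c'(x')$.
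\end{proof}

\section{The calculus and its completeness}
\label{sec:calculus}

\subsection{The calculus $\GT$}

A \emph{sequent} $\phi\Rightarrow\psi$ is a pair $(\phi,\psi)\in\UU_\omega\Lang\times\LL_\omega\Lang$. We display each side by listing formulas, or sets of formulas, that generate it. The \emph{depth} of the sequent is the largest depth of a formula in $\gen(\phi)\cup\gen(\psi)$, or $0$ if there is none. A state \emph{refutes} $\phi\Rightarrow\psi$ if it satisfies all of $\phi$ and none of $\psi$. By monotonicity of $\Vdash$ this can be tested on generators. A sequent is \emph{valid} if no state of any model refutes it.

The modal rules of~\cite{BD22} use three index sets. For $\alpha,\beta\in F_\omega\Lang$ put
\begin{align*}
R_\alpha&=\{\Psi\in F\LL\,\base(\alpha)\mid\text{not }\Psi\lift{F}{\not\ni}\alpha\},\\
L_\beta&=\{\Phi\in F\UU\,\base(\beta)\mid\text{not }\beta\lift{F}{\notin}\Phi\}.
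\end{align*}
For finite antichains $A,B\subseteq F_\omega\Lang$ put $\nabla A=\{\nabla\alpha\mid\alpha\in A\}$, $\Delta B=\{\Delta\beta\mid\beta\in B\}$, and
\begin{equation}
\label{eq:VW}
V=\bigcup_{\alpha\in A}\base(\alpha),\qquad W=\bigcup_{\beta\in B}\base(\beta).
\end{equation}
The set $\rd(A,B)$ of \emph{redistributions} consists of all $\Theta\in F(\UU V\times\LL W)$ such that
\begin{equation}
\label{eq:rd}
Fp_0(\Theta)\lift{F}{\ni}\alpha\ \text{ for all }\alpha\in A,
\qquad
\beta\lift{F}{\in}Fp_1(\Theta)\ \text{ for all }\beta\in B,
\end{equation}
where $p_0,p_1$ are the projections. Note that the elements of $\base(\Theta)$ are sequents. In~\cite{BD22}, $A$ and $B$ are given as the upperset and the lowerset that these antichains generate. This yields the same redistributions and the same rule, since lifted relations and the modalities are monotone.

\begin{defi}[{\cite[Section~6.1]{BD22}}]
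The \emph{provable} sequents of $\GT$ form the least set closed under the following rules, some of which may have infinitely many premises. First come the axiom and weakening:
\[
\Rule{}{a\Rightarrow b}{Ax}\ (a\leq b)\qquad
\Rule{\phi\Rightarrow\psi}{\phi,\phi'\Rightarrow\psi}{w-l}\qquad
\Rule{\phi\Rightarrow\psi}{\phi\Rightarrow\psi',\psi}{w-r}
\]
Next come six rules that we call \emph{reduction rules}:
\begin{gather*}
\Rule{\phi,\phi'\Rightarrow\psi}{\phi,\Conj\phi'\Rightarrow\psi}{$\Conj$-l}\qquad
\Rule{\{\phi\Rightarrow a,\psi\mid a\in\gen(\phi')\}}{\phi\Rightarrow\Conj\phi',\psi}{$\Conj$-r}\\[1ex]
\Rule{\{\phi,a\Rightarrow\psi\mid a\in\gen(\psi')\}}{\phi,\Disj\psi'\Rightarrow\psi}{$\Disj$-l}\qquad
\Rule{\phi\Rightarrow\psi',\psi}{\phi\Rightarrow\Disj\psi',\psi}{$\Disj$-r}\\[1ex]
\Rule{\{\phi,\nabla(F\Conj)\Phi\Rightarrow\psi\mid\Phi\in L_\beta\}}{\phi,\Delta\beta\Rightarrow\psi}{$\Delta$-l}\qquad
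\Rule{\{\phi\Rightarrow\Delta(F\Disj)\Psi,\psi\mid\Psi\in R_\alpha\}}{\phi\Rightarrow\nabla\alpha,\psi}{$\nabla$-r}
\end{gather*}
The last rule has an instance for each choice of sequents $z^\Theta\in\base(\Theta)$, one for every $\Theta\in\rd(A,B)$:
\[
\Rule{\{z^\Theta\mid\Theta\in\rd(A,B)\}}{\nabla A\Rightarrow\Delta B}{$\nabla\Delta$}
\]
\end{defi}

\begin{lem}
\label{lem:local}
A state refutes the conclusion of a reduction rule if and only if it refutes one of the premises.
\end{lem}
\begin{proof}
This is immediate for $\Conj$ and $\Disj$. Since lifted relations are monotone, $L_\beta$ is a lowerset and $R_\alpha$ is an upperset. Proposition~\ref{prop:types}, with $V=\base(\beta)$ in the first line and $V=\base(\alpha)$ in the second, therefore gives
\begin{align*}
x\Vdash\Delta\beta&\iff\Phi^V_x\in L_\beta
\iff(\exists\Phi\in L_\beta)\ \Phi^V_x\leq\Phi
\iff(\exists\Phi\in L_\beta)\ x\Vdash\nabla(F\Conj)\Phi,\\
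x\nVdash\nabla\alpha&\iff\Psi^V_x\in R_\alpha
\iff(\exists\Psi\in R_\alpha)\ \Psi\leq\Psi^V_x
\iff(\exists\Psi\in R_\alpha)\ x\nVdash\Delta(F\Disj)\Psi.
\end{align*}
These are the claims for $\Delta$-l and $\nabla$-r.
\end{proof}

\subsection{Soundness and completeness}

\begin{lem}
\label{lem:reduce}
For every unprovable sequent $s$ there is an unprovable sequent
\[
s^*=(\pi,\nabla A\Rightarrow\Delta B,\lambda)
\]
such that, in any model, a state that refutes $s^*$ refutes $s$. Here $\pi,\lambda$ are finite sets of atoms, $A,B$ are finite antichains, and no formula of $\nabla A\cup\Delta B$ is deeper than $s$.
\end{lem}
\begin{proof}
A rule with an unprovable conclusion has an unprovable premise. List the least generators of the two sides of $s$. Then pass repeatedly to an unprovable premise of a reduction rule, taking one listed formula as principal and the others as context.

First remove all listed conjunctions and disjunctions. This ends, because each step replaces a formula by some of its immediate subformulas. Then use $\Delta$-l once for each $\Delta\beta$ on the left, and $\nabla$-r once for each $\nabla\alpha$ on the right. These steps do not raise the depth: by~\eqref{eq:image}, the base of $(F\Conj)\Phi$ consists of conjunctions of members of $\base(\beta)$, and dually for $(F\Disj)\Psi$. Finally, drop redundant generators so that $A$ and $B$ are antichains. The claim about refutation follows from Lemma~\ref{lem:local}.
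\end{proof}

\begin{thm}[Soundness and completeness of $\GT$]
\label{thm:main}
Let $T:\Pos\to\Pos$ be locally monotone and preserve exact squares. A sequent is provable in $\GT$ if and only if it is valid.
\end{thm}
\begin{proof}
\emph{Soundness.} The axiom and weakening are sound by monotonicity of $\Vdash$, and the reduction rules by Lemma~\ref{lem:local}. Suppose that a state $x$ refutes the conclusion $\nabla A\Rightarrow\Delta B$ of an instance of $\nabla\Delta$. With $V,W$ as in~\eqref{eq:VW}, put
\[
h=\langle\tau_V,\rho_W\rangle:X^\op\to\UU V\times\LL W,\qquad\Theta=Fh(c(x)).
\]
Then $Fp_0(\Theta)=\Phi^V_x$ and $Fp_1(\Theta)=\Psi^W_x$, so $\Theta$ is a redistribution by Proposition~\ref{prop:types}(1) and~(2). By~\eqref{eq:image}, its base lies in the image of $h$. Hence the premise $z^\Theta$ is $h(y)$ for some state $y$, and $y$ refutes it.

\medskip\noindent
\emph{Completeness.} Let $N$ be the set of all unprovable sequents, ordered \emph{discretely}. We make $N$ into a model in which each state $s$ refutes the sequent $s$.

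For $s\in N$, choose $s^*=(\pi,\nabla A\Rightarrow\Delta B,\lambda)$ by Lemma~\ref{lem:reduce}, and let $V,W$ be as in~\eqref{eq:VW}. By weakening, $\nabla A\Rightarrow\Delta B$ is unprovable. So, by the rule $\nabla\Delta$, some $\Theta\in\rd(A,B)$ has no provable sequent in its base. Let $Z$ be the set $\base(\Theta)$ regarded as a discrete subposet of $N$, and let $e:Z\to\UU V\times\LL W$ be the inclusion. By~\eqref{eq:image} we can choose
\[
c(s)\in FZ\subseteq FN\qquad\text{with}\qquad Fe(c(s))=\Theta.
\]
For an atom $p$, put $s\Vdash p$ iff $p$ lies above a member of $\pi$. Since $N$ is discrete, $FN=(TN)^\op$, and both $c:N\to TN$ and the valuation are monotone. We have defined a model.

We prove that $s$ refutes $s$ by induction on the depth of $s$. It suffices to show that the state $s$ refutes $s^*$. It satisfies the atoms in $\pi$. It satisfies no atom in $\lambda$, since otherwise $s^*$ would follow from an axiom by weakening. If $A$ and $B$ are empty, we are done.

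Otherwise $s$ has positive depth, and all formulas in $V\cup W$ have smaller depth than $s$. So every $z\in Z$ has smaller depth than $s$, and refutes itself by the induction hypothesis. This says precisely that
\[
\tau_V|_Z\leq p_0e\qquad\text{and}\qquad p_1e\leq\rho_W|_Z.
\]
Apply the locally monotone functor $F$ and evaluate at $c(s)$ to get
\[
\Phi^V_s\leq Fp_0(\Theta)\qquad\text{and}\qquad Fp_1(\Theta)\leq\Psi^W_s.
\]
As lifted relations are monotone, \eqref{eq:rd} now gives $\Phi^V_s\lift{F}{\ni}\alpha$ for all $\alpha\in A$ and $\beta\lift{F}{\in}\Psi^W_s$ for all $\beta\in B$. By Proposition~\ref{prop:types}(1) and~(2), $s$ satisfies all of $\nabla A$ and none of $\Delta B$. Hence $s$ refutes $s^*$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

The proof applies the functor to exact squares only in Lemma~\ref{lem:images}, Proposition~\ref{prop:base} and Lemma~\ref{lem:transfer}(1). Everything after that uses these three statements and local monotonicity. The proof also shows that a single model with a discrete carrier refutes every sequent that is not valid.

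B\'{\i}lkov\'a and Dost\'al ask which embedding-preserving endofunctors of $\Pos$ preserve finite intersections~\cite[Section~7]{BD22}. Proposition~\ref{prop:base} gives a sufficient condition, though not a characterisation: every finitary locally monotone functor that preserves exact squares does so. Finitarity cannot be dropped from this statement, since the lowerset functor $\LL$ preserves exact squares but not finite intersections~\cite[Section~3.3]{BD22}.

\end{document}
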